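# IDEMPOTENTS IN RELATION QUANTALES: COMPACT SPACES NEED NOT BE TRANSITIVE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For a topological space $X$, the tensor product of the power set of $X$ with its frame of open sets is a quantale of relations. This quantale contains a base of the fine quasi-uniformity of $X$, and $X$ is called transitive if such a base can be made of idempotents. We prove in ZFC that neither compact Hausdorff spaces nor non-archimedeanly quasi-metrizable spaces need be transitive. This settles two problems going back to the 1982 monograph of Fletcher and Lindgren. The compact example can be chosen first countable, or scattered of the least possible height. It follows that no compact group of weight at least $\mathfrak c$ is transitive, and that the Stone space of a complete boolean algebra is transitive iff the algebra is finite.

2020 *Mathematics Subject Classification.* Primary: 54E15. Secondary: 06F07, 06D22, 54D30, 03E05.

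## 1. INTRODUCTION

The axioms for uniform structures speak about the order and the product of relations, so they belong to the theory of quantales. Erné and Picado [3] proved that the relation product turns the truncated tensor square of a complete lattice into a quantale exactly when the lattice is pseudocomplemented. One of their motives was the calculus of entourages in point-free topology [4]. The most tractable entourages are the idempotent ones, and the standard constructions of quasi-uniformities, for spaces [6] and for frames [5], are built from them. This paper deals with the old question of whether the idempotents are enough.

We first recall the necessary notions. For relations $R,S$ on a set $X$, put

$$xR=\{y: x\,R\,y\},\qquad R\cdot S=\{(x,z): x\,R\,y\,S\,z\text{ for some }y\}.$$

A *neighbornet* of a space $X$ is a relation $U$ such that each $xU$ is an open neighborhood of $x$ (Junnila [9]; allowing non-open neighborhoods makes no difference below). It is *normal* if there are neighbornets $U_n$ with

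$$U_0=U\quad\text{and}\quad U_{n+1}\cdot U_{n+1}\subseteq U_n\quad(n\in\omega).$$

The normal neighbornets generate the *fine quasi-uniformity*, the largest quasi-uniformity inducing the topology of $X$. A neighbornet $T$ is a transitive relation iff it is idempotent, that is, $T\cdot T=T$. The space is *transitive* if every normal neighbornet contains an idempotent one.

**Example 1.1.** On the real line, $U=\{(x,y):y<x+1\}$ is a normal neighbornet whose transitive hull is the whole plane. Nevertheless, $U$ contains the idempotent neighbornet $\{(x,y):y<\lfloor x\rfloor+1\}$. Here the neighborhoods shrink as $x$ approaches an integer from below, so that small steps cannot add up to a long distance.

Such a choice of neighborhoods is possible surprisingly often. Transitivity has been proved for orthocompact semistratifiable spaces, hence for metrizable ones (Junnila [9]), for generalized ordered spaces and $T_1$ spaces with an ortho-base (Kofner [11, 12]), and for hereditarily compact spaces (Künzi [13]). Non-transitive spaces have been hard to find. The classical one is Kofner's plane [10]; a combinatorial relative is due to Künzi and Watson [15]. The following two problems go back to Fletcher and Lindgren [6] (see also the survey [14]), and we know of no earlier solution to either.

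(I) *Is every compact Hausdorff space transitive?*

(II) *Is every non-archimedeanly quasi-metrizable space transitive?*

In (II), the hypothesis says that the space is $T_1$ and that one sequence of idempotent neighbornets provides neighborhood bases at all points.

We answer both questions in the negative, without additional set-theoretical axioms. Theorem 4.1 gives a first countable, zero-dimensional compact counterexample to (I), and also a scattered one. Theorem 6.1 gives a zero-dimensional Hausdorff counterexample to (II). In each case there is a normal neighbornet $U$ such that not even a power of $U$ contains an idempotent neighbornet. The failure is inherited by familiar spaces such as $[0,1]^{\mathfrak c}$, $\beta\omega$ and all compact groups of weight at least $\mathfrak c$.

The method is the same for both problems. We construct a weighted directed graph in which any two points are joined by at most one directed path. A small idempotent neighbornet would then yield a bounded real function that decreases along almost all edges at each point by at least their length. The graph is arranged to defeat every such function.

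Two ingredients have well-known ancestors. Refining the topology of the Cantor set by sequences chosen in advance is the technique of Juhász, Kunen and Rudin [8] and van Douwen [1]. Ladders that anticipate all countable colorings come from Hajnal and Máté [7], and Soukup [18] built such ladders on trees in ZFC while avoiding prescribed cycles. For general topology we refer to Engelking [2].

## 2. Relation quantales of topological spaces

Let $X$ be a topological space with power set $\mathcal PX$ and frame of open sets $\mathcal OX$. The tensor product $\mathcal PX\otimes\mathcal OX$ is isomorphic to the lattice $Gal(\mathcal PX,\mathcal OX)$ of maps turning joins into meets (see [3]). It has a simple description as a set of relations. Put

$$\mathcal RX=\{R\subseteq X\times X: xR\in\mathcal OX\text{ for all }x\in X\}.$$

**Lemma 2.1.** *$\mathcal RX$ is a subquantale of $\mathcal P(X\times X)$, and as a lattice it is isomorphic to $\mathcal PX\otimes\mathcal OX$.*

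*Proof.* The equations $x(\bigcup_i R_i)=\bigcup_i xR_i$ and $x(R\cdot S)=\bigcup\{yS:y\in xR\}$ give the first claim. A member $f$ of $Gal(\mathcal PX,\mathcal OX)$ is determined by its values on singletons, and these may be arbitrary open sets. So $xR=f(\{x\})$ defines an order isomorphism. □

The neighbornets are just the reflexive members of $\mathcal RX$.

A *quasi-pseudometric* is a map $d\colon X\times X\to[0,\infty]$ with $d(x,x)=0$ and $d(x,z)\le d(x,y)+d(y,z)$. We call $d$ *upper semicontinuous* if each ball

$$B(x,\varepsilon)=\{y:d(x,y)<\varepsilon\}\qquad(\varepsilon>0)$$

is a neighborhood of $x$. By the triangle inequality, all balls are then open. An *obstruction* on $X$ is an upper semicontinuous quasi-pseudometric that is unbounded on every idempotent neighbornet.

**Lemma 2.2.** *If $X$ carries an obstruction, then $X$ has a normal neighbornet none of whose powers contains an idempotent neighbornet. In particular, $X$ is not transitive.*

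*Proof.* The neighbornets $U_n=\{(x,y):d(x,y)<2^{-n}\}$ show that $U_0$ is normal, and $d$ is bounded by $m$ on the $m$-th power of $U_0$. □

The analogues of the next statements for transitivity are known (cf. [6]). We need them for obstructions.

**Lemma 2.3.** *If $X$ carries an obstruction $d$, then so does a space $Y$ in each of the following cases:*

(1) *$X$ is an open subspace of $Y$.*

(2) *$X$ is a closed subspace of $Y$.*

(3) *There is a closed continuous surjection $f\colon Y\to X$.*

*Proof.* In case (1), extend $d$ by putting $d(p,y)=0$ and $d(x,p)=\infty$ for $p\in Y\smallsetminus X$, $y\in Y$ and $x\in X$. In case (2), put $d(y,p)=0$ and $d(p,x)=\infty$ instead. Both extensions satisfy the triangle inequality. In case (1), each ball is a ball of $X$ or the whole of $Y$. In case (2), each ball is $Y\smallsetminus X$ or the union of that set with a ball of $X$. Hence the balls are open in $Y$. Since idempotent neighbornets of $Y$ restrict to idempotent neighbornets of $X$, the extensions are obstructions.

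In case (3), the quasi-pseudometric $d(f(y),f(y'))$ is upper semicontinuous. Suppose it is bounded by $M$ on an idempotent neighbornet $T$ of $Y$. Define

$$x\,T'\,x'\iff f^{-1}(x')\subseteq\bigcup\{yT:f(y)=x\}.$$

This relation is reflexive and transitive, and each $xT'$ is open because $f$ is closed. As $f$ is onto, $x\,T'\,x'$ implies $d(x,x')\le M$, a contradiction. □

## 3. Ladder systems and potentials

A *ladder system* on a set $X$ declares some points to be *terminal*. To each remaining point $x$ it assigns *successors* $x^n\in X$ and real *lengths* $\ell_n(x)>0$, for $n\in\omega$. We require two conditions.

(L1) There is no infinite sequence in which each term is a successor of the preceding one.

By (L1), the *support* of $x$ may be defined recursively by

$$S(x)=\{x\}\cup\bigcup\{S(x^n):n\in\omega\},$$

with $S(x)=\{x\}$ for terminal $x$. All supports are countable, and $x\notin S(x^n)$.

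(L2) For each non-terminal $x$, the sets $S(x^n)$ are pairwise disjoint.

It follows by induction that each $y\in S(x)$ is reached from $x$ by exactly one *path*

$$x=y_0,\ y_1,\ \dots,\ y_m=y,\qquad y_{i+1}=y_i^{\,n_i}.$$

We call $n_0,\dots,n_{m-1}$ the *indices* of the path. Define the *path distance* by

$$d(x,y)=\sum_{i<m}\ell_{n_i}(y_i)\ \text{ if }y\in S(x),\qquad d(x,y)=\infty\ \text{ otherwise}.$$

Uniqueness of paths gives

$$d(x,z)=d(x,y)+d(y,z)\quad\text{for }y\in S(x),\ z\in S(y).\tag{3.1}$$

In particular, $d$ is a quasi-pseudometric.

A *potential* is a function $\rho\colon X\to[0,\infty)$ such that each non-terminal $x$ satisfies

$$\rho(x)\ge \ell_n(x)+\rho(x^n)\quad\text{for all but finitely many }n.$$

**Proposition 3.1.** *Let $X$ be a space with a ladder system such that $d$ is upper semicontinuous and $(x^n)$ converges to $x$ for each non-terminal $x$. If there is no bounded potential, then $d$ is an obstruction.*

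*Proof.* Suppose $d$ is bounded on an idempotent neighbornet $T$. Then

$$\rho(x)=\sup\{d(x,y):y\in xT\}$$

is a bounded function, and $xT\subseteq S(x)$ for all $x$. If $x$ is not terminal, then for all but finitely many $n$ we have $x^n\in xT$, hence $x^nT\subseteq xT$. For these $n$ and all $y\in x^nT$, equation (3.1) yields

$$\rho(x)\ge d(x,y)=\ell_n(x)+d(x^n,y).$$

Taking the supremum over $y$ shows that $\rho$ is a potential. □

## 4. Compact spaces with too few idempotents

Let $C=2^\omega$ be the Cantor set. For $s\in 2^{<\omega}$, write $|s|$ for the length of $s$ and $[s]$ for the set of all $x\in C$ extending $s$. The first $n$ terms of $x$ form the sequence $x|n$.

**Proposition 4.1.** *There is a ladder system on $C$ that has no bounded potential and satisfies $x^n\in[x|n]$ and $\ell_n(x)=2^{-n}$ for all non-terminal $x$ and all $n$.*

*Proof.* Partition $C$ into sets $Z_\xi$ $(\xi<\omega_1)$ of cardinality $\mathfrak c$ so that $Z_0$ meets each $[s]$ in an uncountable set. The points of $Z_0$ are the terminal ones.

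Let $0<\xi<\omega_1$, and suppose the ladder system has been defined on $Z_{<\xi}=\bigcup_{\zeta<\xi}Z_\zeta$. A *seed* in $Z_{<\xi}$ is a family $(y_s:s\in2^{<\omega})$ of points $y_s\in[s]\cap Z_{<\xi}$ with pairwise disjoint supports. There are at most $\mathfrak c$ such seeds, and there is at least one, consisting of terminal points. Fix a map from $Z_\xi$ onto the set of these seeds. If $x$ is sent to $(y_s)$, put

$$x^n=y_{x|n},\qquad \ell_n(x)=2^{-n}.$$

This recursion defines a ladder system on $C$. Any family of points $y_s\in[s]$ with pairwise disjoint supports is a seed in $Z_{<\xi}$ for all large $\xi$. Hence it is assigned to uncountably many points.

Now let $\rho\colon C\to[0,\infty)$ be bounded. For $s\in 2^{<\omega}$ and countable $D\subseteq C$, put

$$m(s,D)=\sup\{\rho(y):y\in[s],\ S(y)\cap D=\emptyset\}.$$

The supremum is taken over a nonempty set, by the choice of $Z_0$, and it is antitone in $D$. For fixed $s$, the infimum $m(s)$ of these numbers is attained, namely at the union of a minimizing sequence of countable sets. Taking a further countable union, we get a countable $D$ with

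$$m(s,D')=m(s)\quad\text{for all }s\text{ and all countable }D'\supseteq D.$$

Enumerate $2^{<\omega}$ in order type $\omega$. By the last equation, we may successively choose points $y_s\in[s]$ whose supports avoid $D$ and all previously chosen supports, and which satisfy

$$\rho(y_s)>m(s)-2^{-|s|}.$$

This family is assigned to some point $x\notin D$. Then $S(x)\cap D=\emptyset$. Since $x\in[x|n]$, we obtain

$$\rho(x)\le m(x|n)<2^{-n}+\rho(x^n)\quad\text{for every }n.$$

So $\rho$ is not a potential. □

Fix such a ladder system. Let $K_k(x)$ consist of $x$ and all points reached from $x$ by a path whose indices satisfy $k\le n_0<n_1<\cdots$. Thus $K_k(x)=\{x\}$ for terminal $x$, and otherwise

$$K_k(x)=\{x\}\cup\bigcup\{K_{n+1}(x^n):n\ge k\}.\tag{4.1}$$

These sets decrease with $k$. If $y\in K_k(x)$, then $K_j(y)\subseteq K_k(x)$ for all large $j$. Hence there is a topology on $C$ in which the sets $K_k(x)$ form an open neighborhood base at $x$. Denote the resulting space by $X$.

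**Lemma 4.1.** *The space $X$ is Hausdorff and scattered, its topology is finer than that of $C$, and the sets $K_k(x)$ are countable and compact. The path distance is an obstruction on $X$.*

*Proof.* Induction along (4.1), using $x^n\in[x|n]$, gives $K_k(x)\subseteq[x|k]$. So the topology refines that of $C$ and is Hausdorff. In any nonempty subset, a point from the earliest possible $Z_\xi$ is relatively isolated. The sets $K_k(x)$ are countable because they lie in $S(x)$.

Compactness also follows by induction. Some member of a given open cover of $K_k(x)$ contains a set $K_j(x)$ with $j\geq k$. What remains lies in the finitely many compact sets $K_{n+1}(x^n)$ with $k\le n<j$.

Finally, $x^n\in K_k(x)$ for $n\ge k$, and each $y\in K_k(x)$ satisfies

$$d(x,y)<\sum_{n\ge k}2^{-n}=2^{1-k}.$$

Hence Proposition 3.1 applies. □

We can now settle problem (I).

**Theorem 4.1.** *There are zero-dimensional compact Hausdorff spaces of cardinality $\mathfrak c$ that carry an obstruction, and hence are not transitive. Such a space can be chosen with either of the following properties:*

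(1) *It is scattered.*

(2) *It is first countable and admits a continuous two-to-one map onto the Cantor set.*

*Proof.* (1) By Lemma 4.1, the one-point compactification $X^\infty=X\cup\{\infty\}$ is Hausdorff, scattered and zero-dimensional. It carries an obstruction by Lemma 2.3 (1).

(2) Consider the subspace

$$K=\{(x,x):x\in X\}\cup(\{\infty\}\times C)$$

of $X^\infty\times C$. The first part is the graph of the continuous identity map $X\to C$, so it is closed in $X\times C$. Hence $K$ is closed in $X^\infty\times C$, and therefore compact and zero-dimensional. The graph is an open subspace of $K$ homeomorphic to $X$, so $K$ carries an obstruction.

The projection $K\to C$ has two-element fibres. These are $G_\delta$-sets, so each point of $K$ is a $G_\delta$-set. A compact Hausdorff space with this property is first countable. □

The scattered example is as low as it can be, by the following simple observation.

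**Proposition 4.2.** *Every scattered space of countable Cantor–Bendixson height is transitive.*

*Proof.* By the metrization lemma for quasi-uniformities [6], a normal neighbornet contains $\{(x,y):d(x,y)<1\}$ for some upper semicontinuous $d$. Let $h$ be the Cantor–Bendixson rank function. Choose numbers $\varepsilon_\alpha>0$, one for each occurring rank, with sum less than $1$.

There is a neighbornet $V$ such that $xV\subseteq B(x,\varepsilon_{h(x)})$ and all points of $xV$ other than $x$ have rank below $h(x)$. The union $T$ of the powers of $V$ is an idempotent neighbornet. Ranks strictly decrease along $V$-chains without repetitions, so $d<1$ on $T$. □

As $X$ is locally countable, all its points have countable rank. Thus $X$ has height exactly $\omega_1$, and $X^\infty$ has height $\omega_1+1$, the least uncountable height of a compact scattered space.

The scattered example also has a direct point-free reading. The frame $L=\mathcal OX^\infty$ is compact and regular, and by scatteredness its frame of nuclei is isomorphic to the power set $B=\mathcal PX^\infty$ (Simmons [17]). By [3, Theorem 9.1], the truncated tensor square of $B$ is the quantale of all relations on $X^\infty$, and Lemma 2.1 identifies $B\otimes L$ with its subquantale $\mathcal RX^\infty$. So passing from points to nuclei creates no new idempotents in this example.

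## 5. Cubes, compact groups and boolean algebras

Lemma 2.3 transports the obstruction to many classical spaces.

**Corollary 5.1.** *Each of the following spaces carries an obstruction and is therefore not transitive:*

(1) *any product of at least $\mathfrak c$ many $T_1$ spaces with more than one point each, in particular $2^{\mathfrak c}$, $[0,1]^{\mathfrak c}$ and $\mathbb R^{\mathfrak c}$;*

(2) *any compact Hausdorff group of weight at least $\mathfrak c$;*

(3) *any compact Hausdorff space that contains $\beta\omega$ or maps continuously onto it.*

*Proof.* The space $K$ from Theorem 4.1 is compact and zero-dimensional and has weight at most $\mathfrak c$. So it embeds as a closed subspace in $2^{\mathfrak c}$, which therefore carries an obstruction.

Each product in (1) contains a closed copy of $2^{\mathfrak c}$. So does each group in (2), because an infinite compact Hausdorff group of weight $\kappa$ contains a copy of $2^\kappa$ (see Shakhmatov [16]).

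The cube $2^{\mathfrak c}$ is separable [2], hence a continuous image of $\beta\omega$. Lemma 2.3 (3) gives an obstruction on $\beta\omega$, and another application of Lemma 2.3 proves (3). □

For several classes of compact spaces, this decides transitivity completely.

**Theorem 5.1.** *For a complete boolean algebra $B$ with Stone space $Z$, the following are equivalent:*

(a) *$B$ is finite.*

(b) *$Z$ is transitive.*

(c) *Every normal neighbornet of $Z$ has a power containing an idempotent neighbornet.*

*Proof.* (a) $\Rightarrow$ (b): The identity relation of a discrete space is an idempotent neighbornet.

(b) $\Rightarrow$ (c) is clear.

(c) $\Rightarrow$ (a): If $B$ is infinite, it has a countably infinite partition of unity. Forming joins of subfamilies embeds $\mathcal P\omega$ in $B$. Dually, $Z$ maps continuously onto $\beta\omega$, and Corollary 5.1 and Lemma 2.2 contradict (c). □

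**Corollary 5.2.** *The Čech–Stone compactification of a metrizable space $M$ is transitive iff $M$ is compact.*

*Proof.* Metrizable spaces are transitive. If $M$ is not compact, it has a countably infinite closed discrete subspace, whose closure in $\beta M$ is a copy of $\beta\omega$. □

**Corollary 5.3.** *Under the Continuum Hypothesis, a compact Hausdorff group is transitive iff it is metrizable.*

We have not been able to remove the hypothesis from the last corollary. By [16], the question is precisely whether $2^{\omega_1}$ can be transitive when $\omega_1<\mathfrak c$.

## 6. Non-archimedean quasi-metrics

Problem (II) needs a finer construction. The basic neighborhoods must now come from transitive relations, so we have to admit all paths with large indices, not only those with increasing indices. Such paths may be long, and the lengths must be chosen with some care. To keep the neighborhoods closed, we replace the Cantor set by a tree.

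Let $\mathbb T$ be the set of all functions from countable ordinals to $\{0,1\}$, ordered by extension. We call the domain of such a function its *level*. The tree $\mathbb T$ has cardinality $\mathfrak c$, and the union of a countable chain in $\mathbb T$ is again in $\mathbb T$. Write $(t,u]=\{v:t<v\le u\}$. Given a ladder system on $\mathbb T$, we say that $y$ lies *beyond* $t$ if $t<v$ for all $v\in S(y)$.

**Proposition 6.1.** *There is a ladder system on $\mathbb T$ with the following properties.*

(1) *For each non-terminal $x$, there are $t_0<t_1<\cdots$ with union $x$ such that $S(x^n)\subseteq(t_n,t_{n+1}]$ for all $n$.*

(2) *Let $t\in\mathbb T$, let $\alpha_n>0$, and let $D_n\subseteq\mathbb T$ be sets each of which has a member beyond any given $u\ge t$. Then some non-terminal $x$ beyond $t$ satisfies $x^n\in D_n$ and $\ell_n(x)=\alpha_n$ for all $n$.*

*Proof.* We proceed by recursion on the level $\delta$. If $\delta$ is not a limit ordinal, all points of level $\delta$ are terminal.

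Let $\delta$ be a limit ordinal. A *$\delta$-seed* consists of positive reals $\alpha_n$ $(n\in\omega)$ and points $t_s$, $y_{si}$ $(s\in2^{<\omega},\ i\in\{0,1\})$ of level below $\delta$ such that

- $t_{s0}$ and $t_{s1}$ are incomparable extensions of $t_s$;
- $S(y_{si})\subseteq(t_s,t_{si}]$;
- for each $a\in2^\omega$, the point $t_a=\bigcup_nt_{a|n}$ has level $\delta$.

There are at most $\mathfrak c$ such seeds, and each provides $\mathfrak c$ distinct points $t_a$. So we can select one point $x=t_a$ from each seed, with different points for different seeds. For that point, put

$$x^n=y_{a|(n+1)},\qquad \ell_n(x)=\alpha_n.$$

All other points of level $\delta$ are terminal. Then (1) holds, and it implies (L1) and (L2). It also shows that $v\le x$ for all $v\in S(x)$.

For (2), start with $t_\emptyset=t$. Given $t_s$ for all $s$ with $|s|=n$, choose $y_{si}\in D_n$ beyond $t_s{}^\frown i$. Then choose points $t_{si}\ge y_{si}$, all on the same level. Together with the $\alpha_n$, these points form a $\delta$-seed for some $\delta<\omega_1$. The point selected from that seed is as required. □

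Fix this ladder system. Write $x\,R_k\,y$ if $y$ is reached from $x$ by a path, possibly empty, all of whose indices are at least $k$. The $R_k$ form a decreasing sequence of reflexive and transitive relations. Put

$$r_k(x)=\sup\{d(x,y):x\,R_k\,y\}.$$

These values decrease with $k$. They vanish for terminal $x$, and otherwise

$$r_k(x)=\sup\{\ell_n(x)+r_k(x^n):n\ge k\}.\tag{6.1}$$

Our space is

$$Y=\{x\in\mathbb T:\lim_k r_k(y)=0\text{ for all }y\in S(x)\},$$

with the sets $xR_k$ as an open neighborhood base at $x$. It contains all terminal points and is closed under taking successors, so it inherits the ladder system.

**Lemma 6.1.** *The space $Y$ is non-archimedeanly quasi-metrizable, zero-dimensional and Hausdorff. Its path distance is upper semicontinuous, and $(x^n)$ converges to $x$ for each non-terminal $x\in Y$.*

*Proof.* Put $e(x,y)=\inf\{2^{-k}:x\,R_k\,y\}$, with $e(x,y)=2$ if $y\notin S(x)$. Then $e$ vanishes only on the diagonal, satisfies $e(x,z)\le\max\{e(x,y),e(y,z)\}$, and induces the topology. The assertions in the last sentence of the lemma follow from $r_k(x)\to0$ and from $x^n\in xR_k$ for $n\ge k$. It remains to show that each $xR_k$ is closed.

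First we prove by induction on the level of $x$:

$(*)$ If $z\notin S(x)$ has limit level, then $(u,z]\cap S(x)=\emptyset$ for some $u<z$.

If $z\not\le x$, there is a $u<z$ with $u\not\le x$, and this $u$ works. So assume $z<x$. If $x$ is terminal, any $u<z$ works. Otherwise take $t_0<t_1<\cdots$ for $x$ as in Proposition 6.1 (1). If $z\le t_0$, again any $u<z$ works. In the remaining case, $z\in(t_n,t_{n+1}]$ for some $n$. Then $(t_n,z]\cap S(x)\subseteq S(x^n)$, and the induction hypothesis for $x^n$ finishes the proof of $(*)$.

Now let $z\in Y\smallsetminus xR_k$. We need a neighborhood of $z$ missing $xR_k$, and we may assume that $z$ is not terminal. If $z\in S(x)$, the path from $x$ to $z$ has an index below $k$. By uniqueness of paths, the neighborhood $S(z)=zR_0$ misses $xR_k$. If $z\notin S(x)$, take $u$ as in $(*)$. By Proposition 6.1 (1), we have $zR_j\subseteq(u,z]$ for large $j$. □

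**Proposition 6.2.** *The ladder system on $Y$ has no bounded potential.*

*Proof.* Let $\rho\colon Y\to[0,M]$ be any function, where $M<\infty$. Denote by $\Sigma$ the countable set of all nonempty finite sequences of positive rationals. For $\sigma\in\Sigma$ and rational $\alpha\ge0$, let $\sigma+\alpha$ be obtained by adding $\alpha$ to each term. Put

$$Y_\sigma=\{y\in Y:r_k(y)\le\sigma(k)\text{ for all }k<|\sigma|\},$$

$$\varphi_t(\sigma)=\sup\{\rho(y):y\in Y_\sigma,\ y\text{ beyond }t\}\qquad(t\in\mathbb T).$$

The supremum is taken over a nonempty set, since all terminal points belong to $Y_\sigma$.

*Step 1: stabilization.* The number $\varphi_t(\sigma)$ is antitone in $t$. Given $\sigma$ and $t_0$, choose $t_0\le t_1\le\cdots$ with

$$\varphi_{t_{i+1}}(\sigma)\le\inf\{\varphi_u(\sigma):u\ge t_i\}+2^{-i}.$$

Then $\varphi_u(\sigma)$ is constant for $u\ge\bigcup_it_i$. Treating the countably many $\sigma$ in turn, we obtain a $t$ such that $\varphi_u=\varphi_t$ for all $u\ge t$. Write $\varphi=\varphi_t$. This function has the following properties.

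(i) $\varphi(\sigma+\alpha)$ is isotone in $\alpha$, and $\varphi(\tau)\le\varphi(\sigma)$ whenever $\tau$ extends $\sigma$.

(ii) For each rational $\eta>0$, the value $\varphi(\sigma)$ is the supremum of the $\varphi(\tau)$, where $\tau$ ranges over the proper extensions of $\sigma$ with last term $\eta$.

Property (i) is clear. Property (ii) holds because $Y_\sigma$ is the union of the sets $Y_\tau$ in question, as $r_k(y)$ decreases to $0$ for each $y\in Y$.

*Step 2: choice of the lengths.* We construct $\sigma_n\in\Sigma$ and positive rationals $\eta_n,\alpha_n$ such that

(a) $\varphi(\sigma_n+\eta_n)<\varphi(\sigma_n)+\eta_n$;

(b) $\alpha_n+\eta_{n+1}\le\eta_n$ and $\eta_{n+1}\le\eta_n/2$;

(c) $\varphi(\sigma_n+\alpha_n+\eta_{n+1})<\varphi(\sigma_n)+\alpha_n$;

(d) $\sigma_{n+1}$ properly extends $\sigma_n+\alpha_n$ and has last term $\eta_{n+1}$.

Begin with any $\sigma_0$ and any rational $\eta_0>M$. Suppose $\sigma_n$ and $\eta_n$ satisfy (a). For rational $\alpha\ge0$, put

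$$h(\alpha)=\varphi(\sigma_n+\alpha)-\varphi(\sigma_n)-\alpha.$$

Since $h(\eta_n)<0$, there is an integer $N\ge2$ such that $\eta=\eta_n/N$ satisfies $h(\eta_n)<-\eta$. On the other hand, $h(\eta)\ge-\eta$ by (i). Hence there is an integer $j$ with $1\le j<N$ and

$$h((j+1)\eta)<-\eta\le h(j\eta).$$

Put $\alpha_n=j\eta$ and $\eta_{n+1}=\eta$. Then (b) holds, and the left inequality is (c). Comparing the two outer terms gives

$$\varphi(\sigma_n+\alpha_n+\eta)-\eta<\varphi(\sigma_n+\alpha_n).$$

By (ii), there is a $\sigma_{n+1}$ as in (d) with $\varphi(\sigma_{n+1})>\varphi(\sigma_n+\alpha_n+\eta)-\eta$. Now (i) yields

$$\varphi(\sigma_{n+1}+\eta)\le\varphi(\sigma_n+\alpha_n+\eta)<\varphi(\sigma_{n+1})+\eta,$$

which is (a) for $n+1$.

*Step 3: a point at which $\rho$ fails.* Put $\tau_n=\sigma_n+\alpha_n+\eta_{n+1}$ and

$$D_n=\{y\in Y_{\sigma_n}:\rho(y)>\varphi(\tau_n)-\alpha_n\}.$$

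By (c) and Step 1, each $D_n$ has a member beyond any $u\ge t$. Proposition 6.1 (2) provides an $x$ beyond $t$ with $x^n\in D_n$ and $\ell_n(x)=\alpha_n$ for all $n$. We claim that $x\in Y_{\tau_n}$ for every $n$.

By (d), we have $|\sigma_n|>n$, and $\sigma_{n+1}(k)=\sigma_n(k)+\alpha_n$ whenever $k<|\sigma_n|$. By (b), we have $\sum_{i>n}\alpha_i\le\eta_{n+1}$. So for each $k$, the numbers $\sigma_n(k)$ increase to a limit $\lambda_k$ with

$$\lambda_k\le\tau_n(k)\quad\text{whenever }k<|\sigma_n|.$$

For $n\ge k$, the relation $x^n\in Y_{\sigma_n}$ gives

$$\alpha_n+r_k(x^n)\le\sigma_{n+1}(k)\le\lambda_k.$$

Thus $r_k(x)\le\lambda_k$ by (6.1). If $n\ge1$ and $k=|\sigma_n|-1$, then (b) and (d) yield

$$r_k(x)\le\tau_n(k)=\eta_n+\alpha_n+\eta_{n+1}\le2\eta_n.$$

As $\eta_n\to0$ and $r_k(x)$ decreases with $k$, it follows that $r_k(x)\to0$. All successors of $x$ lie in $Y$, so $x\in Y$. The bounds $r_k(x)\le\lambda_k\le\tau_n(k)$ now prove the claim.

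Since $x$ lies beyond $t$, we conclude that

$$\rho(x)\le\varphi(\tau_n)<\alpha_n+\rho(x^n)=\ell_n(x)+\rho(x^n)\quad\text{for every }n.$$

Hence $\rho$ is not a potential. □

Lemma 6.1 and Propositions 3.1 and 6.2 together settle problem (II).

**Theorem 6.1.** *There is a zero-dimensional, locally countable Hausdorff space of cardinality $\mathfrak c$ that is non-archimedeanly quasi-metrizable and carries an obstruction. In particular, a space whose topology is induced by a sequence of idempotent neighbornets need not be transitive.*
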